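\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Scalar curvature and Hardy-Poincar\'e inequalities]{Scalar curvature and Hardy-Poincar\'e inequalities on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
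We determine the dimensions in which negative scalar curvature improves the Hardy inequality on a Cartan-Hadamard manifold to a Hardy-Poincar\'e inequality. In every dimension $N\geq4$ we construct a Cartan-Hadamard manifold whose scalar curvature tends to $-\infty$ faster than any prescribed function, whose spectrum is $[0,\infty)$, and whose Hardy constant at infinity is the Euclidean one. Every radial Hardy inequality that holds on it for all poles comes from a Euclidean Bessel pair. This manifold has asymptotic rank less than $N$ and Cheeger constant zero, so the isoperimetric gap fails for domains in smooth Cartan-Hadamard manifolds. For $N=3$ the Hardy-Poincar\'e inequality holds, and for all $N\geq 3$ it holds up to a logarithm of the volume.
\end{abstract}
\maketitle

\section{Introduction}

This article asks how much negative curvature is needed to improve the Hardy inequality on a Cartan-Hadamard manifold, that is, on a complete simply connected Riemannian manifold with sectional curvature $K\leq0$. We show that a negative upper bound on the scalar curvature suffices in dimension three, and that no such bound suffices in any higher dimension.

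On $\R^N$, $N\geq3$, the Hardy inequality
\[
\int_{\R^N}|\nabla f|^2dx\geq\Big(\frac{N-2}{2}\Big)^2\int_{\R^N}\frac{|f|^2}{|x|^2}dx
\]
leaves no room for an additional potential. On a domain $\Omega$ of finite volume, Brezis and V\'azquez \cite{BV} added a multiple of $|\Omega|^{-2/N}\int|f|^2$ to its right hand side. Ghoussoub and Moradifam \cite{GM} described the radial improvements in terms of Bessel pairs. Here $(r^{N-1}V,r^{N-1}W)$ is called a \emph{Bessel pair} on $(0,R)$ if the equation
\begin{equation}\label{bessel}
(r^{N-1}V\varphi')'+r^{N-1}W\varphi=0
\end{equation}
has a positive solution there.

Let $(\M,g)$ be a Cartan-Hadamard manifold of dimension $N\geq 3$, let $O\in\M$ and put $\rho=d(\cdot,O)$. Carron \cite{Car} proved that
\begin{equation}\label{hardy}
Q(f):=\int_{\M}|\nabla_gf|^2dV_g-\Big(\frac{N-2}{2}\Big)^2\int_{\M}\frac{|f|^2}{\rho^2}dV_g\geq0 .
\end{equation}
Flynn, Lam, Lu and Mazumdar \cite{FLLM} found an identity behind this inequality for every Bessel pair, in which curvature enters through the volume density. It has the following consequence \cite[Theorem 2.1]{FLLM}.

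\medskip
\noindent\textbf{Theorem A.} \textit{Let $V,W$ be positive $C^1$ functions on $(0,R)$ for which \eqref{bessel} has a positive nonincreasing solution. Then}
\begin{equation}\label{VW}
\int_{\M}V(\rho)|\nabla_gf|^2dV_g\geq\int_{\M}W(\rho)|f|^2dV_g,\qquad f\in C_0^\infty(B_R(O)\setminus\{O\}).
\end{equation}

\medskip
In particular \cite[Corollary 2.5]{FLLM}, if $z_0=2.4048\ldots$ is the first zero of $J_0$, then
\begin{equation}\label{BVball}
Q(f)\geq\frac{z_0^2}{R^2}\int_{\M}|f|^2dV_g,\qquad f\in W_0^{1,2}(B_R(O)).
\end{equation}

On the hyperbolic space the remainder in \eqref{BVball} need not decay with $R$, and sharp Hardy-Poincar\'e inequalities are known; see \cite{AK,BGG,FLLM}. The reason is that the bottom $\lambda_1(\M)$ of the spectrum of $-\Delta_g$ is positive. This is so whenever $K\leq-1$ \cite{McK}, and also when $K\leq0$ and $\Ric\leq-1$ \cite{Se}. For the universal cover of a closed manifold with $K\leq0$, it is enough that the metric is not flat, because the fundamental group is then nonamenable \cite{AB}. Lower bounds on the scalar curvature $\Sc$ give sharp upper bounds for $\lambda_1$ in several settings \cite{MW,WZ}. It is natural to ask whether, in the other direction, $K\leq0$ and $\Sc\leq-1$ force a Hardy-Poincar\'e inequality.

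This question is tied to a well-known one in geometry. The \emph{asymptotic rank} of a CAT(0) space is the supremum of those $k$ for which suitable subsets, rescaled by factors tending to $0$, converge in the Gromov-Hausdorff sense to the unit ball of $\R^k$. Gromov \cite{Gr} conjectured, for cocompact spaces, that cycles of dimension at least the rank satisfy a linear isoperimetric inequality. The same isoperimetric gap has been studied without cocompactness in \cite{We,DLPS,LSU}. The results of J\o rgensen and Lang \cite[Theorem 3]{JL} and of Peteranderl \cite[Theorem 1.2]{Pe} read as follows.

\medskip
\noindent\textbf{Theorem B.} \textit{(1) Every Cartan-Hadamard $3$-manifold has Nagata dimension $3$.}

\textit{(2) In a complete CAT(0) space of finite asymptotic Nagata dimension and asymptotic rank at most $k$, where $k\geq2$, every compactly supported integral $k$-cycle has a filling whose mass is at most a fixed constant times the mass of the cycle.}

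\medskip
Lang, Stadler and Urech \cite{LSU} asked whether the hypothesis on the Nagata dimension is needed. Stadler \cite{St} showed that it cannot be dropped in the class of locally compact CAT(0) spaces. As far as we know, no Riemannian counterexample has been published.

Our main result answers both questions for manifolds.

\begin{theorem}\label{T1}
Let $N\geq4$ and let $F:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. There are a Cartan-Hadamard manifold $(\M,g)$ of dimension $N$ with $K<0$ and a point $O\in\M$ with the following properties.
\begin{enumerate}
\item $\Sc\leq-F(\rho)$. In fact, at every point at least $2\lfloor N/2\rfloor-2$ eigenvalues of the Ricci tensor are less than $-F(\rho)$.
\item The spectrum of $-\Delta_g$ is $[0,\infty)$.
\item For every $R>0$, the constant $\big(\frac{N-2}{2}\big)^2$ in \eqref{hardy} is optimal for functions supported outside $B_R(O)$.
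\item Let $0<R\leq\infty$ and let $V,W$ be positive $C^1$ functions on $(0,R)$. If \eqref{VW} holds on $\M$ for every choice of the pole, then $(r^{N-1}V,r^{N-1}W)$ is a Bessel pair on $(0,R)$.
\end{enumerate}
\end{theorem}

By (4), no upper bound on the scalar curvature adds a single inequality to the Euclidean list of radial Hardy inequalities. For instance, \eqref{BVball} cannot be improved on $\M$, uniformly in the pole, for any $R$. By (1) and (2), the hypothesis $\Ric\leq-1$ in \cite{Se} cannot be waived in two directions when $N$ is even. Part (2) also contrasts with the discreteness of the spectrum when $K\to-\infty$ \cite{DL}.

\begin{corollary}\label{C1}
For every $N\geq4$ there is a Cartan-Hadamard manifold of dimension $N$ and asymptotic rank at most $N-1$ which contains bounded smooth domains $\Omega_j$ with $|\partial\Omega_j|/|\Omega_j|\to0$.
\end{corollary}

Theorem B rules this out for $N=3$. It also leads to the following counterpart of Theorem \ref{T1}.

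\begin{theorem}\label{T2}
Let $\M$ be a Cartan-Hadamard $3$-manifold with $\Sc\leq-1$. There is $c=c(\M)>0$ such that, for every pole $O$ and all $f\in C_0^\infty(\M)$,
\[
\int_{\M}|\nabla_gf|^2dV_g-\frac14\int_{\M}\frac{|f|^2}{\rho^2}dV_g\geq c\int_{\M}|f|^2dV_g .
\]
\end{theorem}

In higher dimensions the failure is at most logarithmic. We have the following inequality of Brezis-V\'azquez type.

\begin{theorem}\label{T3}
Let $\M$ be a Cartan-Hadamard manifold of dimension $N\geq3$ with $\Sc\leq-1$. For every pole $O$, every open set $\Omega$ of finite volume and all $f\in C_0^\infty(\Omega)$,
\[
Q(f)\geq\frac{c_N}{\log^2(2+|\Omega|)}\int_\Omega|f|^2dV_g ,
\]
where $c_N>0$ depends only on $N$.
\end{theorem}

We do not know the optimal rate in Theorem \ref{T3}. The curvature in Theorem \ref{T1} is unbounded below, and we make no claim about Gromov's original cocompact conjecture.

Let us describe the construction for $N=4$. Consider the cone $dt^2+t^2h$ over $S\times\R$, where $S$ is a surface with very negative curvature and very small $\lambda_1$. Its scalar curvature is very negative, but radial functions behave on it as they do on $\R^4$. Singular cones over expanders are a familiar source of examples in CAT(0) geometry \cite{Ko}. The difficulty is to replace the apex by a smooth negatively curved ball without raising the dimension. We build $S$ from the hyperbolic plane by a long sequence of doublings along geodesics, and we show that the existence of such a ball survives each doubling. The spare factor $\R$ is used to open two parallel copies of the surface like a book, and it is recovered afterwards.

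Several tools come from earlier work. We use the warped products of Bishop and O'Neill \cite{BO}, slow warping as in Farrell and Jones \cite{FJ}, and a logarithmic cutoff as in Gromov's local flexibility lemma \cite{BH}. The change of a cone angle goes back to Gromov and Thurston \cite{GT}. The boundary condition in Lemma \ref{convexify} is suggested by \cite{ABB}.

The paper is organized as follows. In Section 2 we prove Theorems \ref{T2} and \ref{T3} and deduce Corollary \ref{C1} from Theorem \ref{T1}. Section 3 contains the gluing lemmas and Section 4 the doubling argument. Theorem \ref{T1} is proved in Section 5.

\section{Hardy inequalities under a scalar curvature bound}

We first observe that a spectral gap can always be combined with the sharp Hardy constant. We write $\lambda_1(\Omega)$ for the bottom of the Dirichlet spectrum of an open set $\Omega$.

\begin{lemma}\label{absorb}
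On a Cartan-Hadamard manifold of dimension $N\geq3$,
\[
Q(f)\geq\frac{\lambda_1(\Omega)}{100+N^2}\int_\Omega|f|^2dV_g,\qquad f\in C_0^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda_1(\Omega)>0$. Define $R$ by $R^2\lambda_1(\Omega)=50+N^2/2$ and put $\vartheta=\frac\pi2\min\{1,(\rho/R-1)_+^2\}$. Then
\[
R^2|\nabla_g\vartheta|^2\leq2\pi\vartheta\leq\tfrac12+2\pi^2\vartheta^2\leq\tfrac12+49\sin^2\vartheta,
\]
and
\[
Q(f)=Q(f\cos\vartheta)+Q(f\sin\vartheta)-\int|\nabla_g\vartheta|^2|f|^2 .
\]
By \eqref{BVball} on $B_{2R}(O)$, we have $Q(f\cos\vartheta)\geq R^{-2}\int|f|^2\cos^2\vartheta$. Since $f\sin\vartheta$ vanishes on $B_R(O)$,
\[
Q(f\sin\vartheta)\geq\Big(\lambda_1(\Omega)-\frac{(N-2)^2}{4R^2}\Big)\int|f|^2\sin^2\vartheta\geq\frac{50}{R^2}\int|f|^2\sin^2\vartheta .
\]
Hence $Q(f)\geq\frac1{2R^2}\int|f|^2$.
\end{proof}

The next proof combines Santal\'o's formula, used as in Croke \cite{Cr}, with an averaging of the Riccati equation in the spirit of \cite{OS}.

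\begin{lemma}\label{logiso}
If $\M$ is Cartan-Hadamard and $\Sc\leq-1$, then every bounded smooth domain satisfies
\[
|\partial\Omega|\geq \frac{c_N|\Omega|}{\log(2+|\Omega|)}.
\]
\end{lemma}

\begin{proof}
For a unit vector $v$, let $\gamma_v$ be its geodesic and let $\Theta(v,t)$ be the volume density along $\gamma_v$ in polar coordinates. Put $H=\partial_t\log\Theta>0$ and $q(v)=\min\{1,-\Ric(v,v)\}$. Geodesic spheres are convex, so the Riccati equation gives $H'+H^2\geq q(\gamma_v')$. Therefore $q(\gamma_v')\leq(\min\{H,1\})'+H$ almost everywhere. As $\Theta(v,1)\geq1$,
\begin{equation}\label{ric}
\int_1^\ell q(\gamma_v'(t))\,dt\leq1+\log\Theta(v,\ell),\qquad \ell\geq1 .
\end{equation}
At each point there is a unit vector $e$ with $q(v)\geq\langle v,e\rangle^2/N$. Thus the mean of $q$ over each unit sphere is at least $N^{-2}$.

Define $\ell$ by $(\ell+1)|\partial\Omega|=|\Omega|/(4N^2)$. If $\ell<1$ we are done. Otherwise, let $\mathfrak m$ be the Liouville probability measure on the unit vectors over $\Omega$, and let $G$ be the set of $v$ with $\gamma_v([0,\ell+1])\subset\Omega$. Santal\'o's formula gives $\mathfrak m(G)\geq1-1/(4N^2)$. The geodesic flow preserves the Liouville measure and $0\leq q\leq1$, so
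\[
\int_Gq(\gamma_v'(t))\,d\mathfrak m\geq\frac{3}{4N^2},\qquad 0\leq t\leq\ell .
\]
The exponential maps are injective and $\Theta$ increases in $t$, so $\int_G\Theta(v,\ell)\,d\mathfrak m\leq|\Omega|/|\mathbb S^{N-1}|$. We integrate \eqref{ric} over $G$ and use Jensen's inequality to get
\[
\frac{3(\ell-1)}{4N^2}\leq1+\log\Big(1+\frac{|\Omega|}{|\mathbb S^{N-1}|}\Big).
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{logiso} and Cheeger's inequality give $\lambda_1(\Omega)\geq c_N\log^{-2}(2+|\Omega|)$. Now apply Lemma \ref{absorb}.
\end{proof}

The following argument uses distance coordinates, as in the theory of strainers \cite{LN}.

\begin{lemma}\label{rank}
If $\M$ is Cartan-Hadamard and $\Sc\leq-1$, then its asymptotic rank is at most $N-1$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{logiso} to balls and integrating, we get $\log(2+|B_r(p)|)\geq c_N\sqrt r$ for all $p$ and all $r\geq1$. Assuming that the rank is at least $N$, we find balls that violate this bound.

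Let $B$ be the closed unit ball of $\R^N$. There are $r_i\to\infty$ and maps $\phi:B\to(\M,d/r_i)$ that change distances by $o(1)$ as $i\to\infty$. By coning over the skeleta of a fine triangulation, we may assume that $\phi$ is continuous. We work in the rescaled metric. Put $p=\phi(0)$ and define $\Psi:\M\to\R^N$ by
\[
\Psi_k=\tfrac14\big(d(\cdot,\phi(-e_k))^2-d(\cdot,\phi(e_k))^2\big).
\]
Then $\Psi\circ\phi=\mathrm{id}+o(1)$, so this map has degree one at $0$. By the product formula for the Brouwer degree, some bounded component of $\M\setminus\phi(\partial B)$, over which $\phi$ has nonzero degree, contains a zero of $\Psi$. This zero has the form $\phi(x)$, and then $x=o(1)$. Hence the component contains $B_{1/2}(p)$, and $B_{1/2}(p)\subset\phi(B)$.

Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in B_{1/10}(p)$. For $|s|\leq2/5$ write $\gamma(s)=\phi(x_s)$. Then $x_s=x_0+s\xi+o(1)$ for some unit vector $\xi$. For $e=\pm e_k$, the function $d(\gamma(s),\phi(e))^2-s^2$ is convex, and it is within $o(1)$ of an affine function of slope $2\langle\xi,x_0-e\rangle$. Its derivative on $[0,1/5]$ is therefore within $o(1)$ of that slope. It follows that $(\Psi\circ\gamma)'=\xi+o(1)$ on $[0,1/5]$.

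Thus $|\Psi(y)-\Psi(y')|\geq\frac12d(y,y')$ on $B_{1/10}(p)$. The image of this ball under $\Psi$ is bounded, so its volume is at most $C_N$. In the original metric this says $|B_{r_i/10}(p)|\leq C_Nr_i^N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{rank} and Theorem B, integral $2$-cycles in $\M$ have linear fillings. The only filling of finite mass of the boundary of a bounded smooth domain is the domain itself. So the Cheeger constant is positive, and hence $\lambda_1(\M)>0$. Lemma \ref{absorb} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take the manifold of Theorem \ref{T1}. Its rank is at most $N-1$ by Lemma \ref{rank}. Since $\lambda_1(\M)=0$, its Cheeger constant vanishes.
\end{proof}

\section{Convex bodies of negative curvature}

From now on $N\geq4$ and $m=\lfloor N/2\rfloor-1$. We put
\[
\cR(x)=\min_{\dim L=2m}\ \max_{v\in L,\,|v|=1}\Ric(v,v),
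\]
where $L$ runs over subspaces of the tangent space at $x$. This is the $2m$-th smallest eigenvalue of $\Ric$, and $\Sc\leq\cR$ when $K\leq0$. A \emph{convex body} is a closed $N$-ball with a smooth metric such that $K<0$ and the second fundamental form $\II$ of the boundary is positive definite. Our sign convention makes $\II$ positive for a Euclidean ball.

Consider a metric $dt^2+g_t$ on $I\times\Sigma$. Its slices have second fundamental form $\II=\frac12\partial_tg_t$ and shape operator $\cS$. Every tangent plane has an orthonormal basis $X$, $\cos\vartheta\,\partial_t+\sin\vartheta\,Y$, with $X,Y$ orthonormal and tangent to $\Sigma$. Its curvature is
\[
\mathsf a\cos^2\vartheta+2\mathsf b\sin\vartheta\cos\vartheta+\mathsf c\sin^2\vartheta,
\]
where, by the Riccati, Codazzi and Gauss equations,
\begin{equation}\label{abc}
\begin{gathered}
\mathsf a=-\tfrac12\partial_t^2g_t(X,X)+|\cS X|^2=-\langle(\partial_t\cS+\cS^2)X,X\rangle,\\
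|\mathsf b|\leq2|\nabla^{g_t}\II|,\qquad \mathsf c=K_{g_t}(X\wedge Y)-\det\big(\II|_{X\wedge Y}\big).
\end{gathered}
\end{equation}
In particular, $K<0$ if $\mathsf a<0$, $\mathsf c<0$ and $\mathsf b^2<\mathsf a\mathsf c$.

We also use the following consequence of the coordinate formula for the curvature tensor.

\medskip
\noindent$(\ast)$ \textit{Let $y$ be a coordinate function. If $\partial_y^2g$ is increased by $2\beta$ at a point while the rest of the $2$-jet of $g$ is fixed, then $R(X,Y,Y,X)$ changes by $-\beta(Z,Z)$, where $Z=dy(X)Y-dy(Y)X$. So no sectional curvature increases if $\beta\geq0$.}

\begin{lemma}\label{glue}
Let $\Sigma$ be compact, possibly with boundary. Let $g^\pm=dt^2+g_t^\pm$ be metrics with $K<0$ near $\{0\}\times\Sigma$, such that $g_0^+=g_0^-=:g_0$ and $0<\II^-<\II^+$ at $t=0$. For all small $\delta>0$ there is a metric $\hat g=dt^2+\hat g_t$ with $K<0$ that equals $g^-$ for $t\leq-\delta$ and $g^+$ for $t\geq\delta$.

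On $|t|\leq\delta$ we have $\hat g_t=g_0+o(1)$ in $C^2(\Sigma)$ and $\hat\II\geq\II^-|_{t=0}-o(1)$ as $\delta\to0$. If $\cR<-a$ at $t=0$ for both $g^\pm$, then $\cR<-a$ on $|t|\leq\delta$ for $\hat g$.
\end{lemma}

\begin{proof}
Let $A=(\II^+-\II^-)|_{t=0}$ and $E_t=g_t^+-g_t^--2tA=O(t^2)$. Choose a smooth function $\phi$ with $\phi(\tau)=\max\{\tau,0\}$ for $|\tau|\geq1$ and $\phi''>0$ on $(-1,1)$. Choose a cutoff $\chi$ equal to $0$ for $\tau\leq-1/2$ and to $1$ for $\tau\geq1/2$. Put
\[
\hat g_t=g_t^-+2\delta\phi(t/\delta)A+\chi(t/\delta)E_t .
\]
The last term has first $t$-derivative $O(\delta)$ and second $t$-derivative $O(1)$. This gives the assertions on $\hat g_t$ and $\hat\II$.

To check the curvature, consider $\delta\to0$ and a convergent sequence of points with $t/\delta\to\tau\in[-1,1]$. If $\tau=\pm1$, the $2$-jet of $\hat g$ differs from that of $g^\pm$ by $o(1)$ and by a nonnegative term in $\partial_t^2\hat g$. The curvature bounds then follow from $(\ast)$.

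If $|\tau|<1$, then $\mathsf a\to-\infty$ uniformly in $X$, while $\mathsf b$ and $\mathsf c$ stay bounded. Moreover $\hat\II\to\II^-+\phi'(\tau)A\geq\II^->0$, so $\mathsf c$ is at most its value for $g^-$ plus $o(1)$. Hence $K<0$ eventually. Also $\Ric\to-\infty$ on $T\Sigma$, so $\cR\to-\infty$. The lemma follows by compactness.
\end{proof}

The next lemma says that one concave direction on the boundary does no harm.

\begin{lemma}\label{convexify}
Let $X$ be a compact $N$-manifold with $K<0$ such that $\II$ has at least $N-2$ positive eigenvalues at every boundary point. Let $Y\subset\partial X$ be a compact set on which $\II>0$. Then there is a metric on $X$ with $K<0$ and $\II>0$ everywhere. It can be chosen arbitrarily $C^0$-close to the given metric, and equal to it near $Y$ and outside an arbitrarily thin collar. A bound $\cR<-a$ can be preserved.
\end{lemma}

\begin{proof}
Write the metric near $\partial X$ as $dt^2+g_t$, $t\leq0$. Let $\mu>0$ be a lower bound for the second smallest eigenvalue of $\II$ on $\partial X$ and for the smallest eigenvalue on $Y$. Choose a smooth function $\psi\geq0$ that vanishes on $[\mu/2,\infty)$ and satisfies $\kappa+\psi(\kappa)>0$ for all $\kappa\in\R$. The smooth tensor $A_0=g_0(\psi(\cS)\,\cdot,\cdot)$ on $\partial X$ vanishes near $Y$, and $\II+A_0>0$.

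Where $A_0\neq0$, it is a positive multiple of $e^\flat\otimes e^\flat$, with $e$ the lowest eigenvector of $\II$. Any plane $\Pi\subset T\partial X$ has an orthonormal basis $v,w$ with $w\perp e$. So for $\sigma\geq0$,
\begin{equation}\label{det}
\det(\II+\sigma A_0)|_\Pi=\det\II|_\Pi+\sigma A_0(v,v)\,\II(w,w)\geq\det\II|_\Pi .
\end{equation}

Fix a cutoff $0\leq\zeta\leq1$ equal to $1$ on $\supp A_0$ and to $0$ near $Y$, and put $A=A_0+\varepsilon\zeta g_0$. Take $\phi=0$ on $(-\infty,-1]$, with $\phi''>0$ on $(-1,0]$ and $\phi'(0)=1$. Set
\[
\hat g_t=g_t+2\delta\phi(t/\delta)A .
\]
At $t=0$ the new second fundamental form is $\II+A>0$.

Let $\delta\to0$ and consider points converging to $p\in\partial X$ with $t/\delta\to\tau\in[-1,0]$. If $p\notin\supp A_0$ or $\tau=-1$, then by $(\ast)$ the sectional curvatures increase by at most $O(\varepsilon)+o(1)$. Otherwise $A(p)>0$, so $\mathsf a\to-\infty$ while $\mathsf b$ and $\mathsf c$ stay bounded. In this case \eqref{det} shows that $\mathsf c$ increases by at most $O(\varepsilon)+o(1)$. We fix $\varepsilon$ small and then take $\delta$ small, and conclude as in Lemma \ref{glue}.
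\end{proof}

We can now attach a column to a convex body.

\begin{lemma}\label{column}
Let $B$ be a convex body and $Z\subset\partial B$ a compact domain, possibly with corners, with $\partial Z\neq\emptyset$. Let $r$ be a smooth function on $Z$ with $r>1$ on $\partial Z$. Let $dt^2+g_t$ be a metric with $K<0$ on $[t_0,T]\times Z$ such that
\begin{enumerate}
\item $g_{t_0}$ is the metric induced from $B$, and $\frac12\partial_tg_t>\II_{\partial B}$ at $t=t_0$;
\item $\partial_tg_t>0$, and $\Hess_{g_t}r\geq0$ on $\{0\leq r\leq1\}$, for all $t$.
\end{enumerate}
Let $C\subset\{r<0\}$ be compact and let $\delta>0$ be small. Then some convex body $X$ contains an isometric copy of a neighborhood of $[t_0+\delta,T]\times C$ in $[t_0,T]\times Z$, and $\partial X$ meets this neighborhood exactly in the level $t=T$.

If $\cR<-a$ on $B$ and on the column, then $\cR<-a$ on $X$. There is a point $P\in\partial X$ within distance $\diam B+t-t_0+\delta$ of each $(t,z)\in[t_0+\delta,T]\times C$, and within distance $\diam B+T-t_0+\delta$ of every point of $X$.
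\end{lemma}

\begin{proof}
Use collar coordinates on $B$ in which $\partial B=\{t=t_0\}$. Extend both metrics slightly across $t_0$, and join them over $Z$ by Lemma \ref{glue} in a layer $|t-t_0|\leq\delta'$. Put $t_1=t_0-2\delta'$. Let $\tau$ be a smooth nonincreasing function equal to $T$ on $(-\infty,0]$ and to $t_1$ on $[1,\infty)$, with slope bounded independently of $\delta'$. Let
\[
X=\{t\leq t_1\}\cup\{(t,z):z\in Z,\ t_1\leq t\leq\tau(r(z))\},
\]
where the first set is the inner parallel body of $B$. Then $X$ is a smooth ball with $K<0$.

Outside the part lying over $Z$, its boundary is strictly convex. Over $Z$, the subspace $\ker dt\cap\ker dr$ is tangent to $\partial X$ and has dimension at least $N-2$. On this subspace the Hessian of the defining function $t-\tau(r)$ equals
\[
\tfrac12\partial_tg_t+|\tau'(r)|\Hess_{g_t}r .
\]
For $t\geq t_0+\delta'$ this is positive by (2). For $t_1\leq t\leq t_0+\delta'$ the first term is uniformly positive and the second is at least $-o(1)$ as $\delta'\to0$.

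So Lemma \ref{convexify} applies with $Y=\{T\}\times C$. Take $P$ on the part of $\partial X$ where $t=t_1$. The distance bounds follow by descending along the $t$-lines, since all changes of the metric are $C^0$-small.
\end{proof}

\begin{lemma}\label{end}
Let $X$ be a convex body and $P\in\partial X$. For all large $\Lambda$ and then all small $\delta$, the manifold $X\cup([0,\infty)\times\partial X)$ has a Cartan-Hadamard metric with $K<0$ and the following properties.
\begin{enumerate}
\item It has the form $dt^2+g_t$ on the end and on a collar of $\partial X$. On $X$ it differs from the given metric only where $t>-\delta$, and by $o(1)$ in $C^0$.
\item $K\leq-\Lambda^2/2$ for $t\geq\delta$. If $\cR<-a$ on $\partial X$ and $\Lambda^2/2>a$, then $\cR<-a$ for $|t|\leq\delta$.
\item The region $t\geq2$ contains a closed half-space of the hyperbolic space of curvature $-\Lambda^2$, whose boundary passes through $(2,P)$. The curvature is $-\Lambda^2$ on a neighborhood of this half-space.
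\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_t$ be a smooth path of metrics on $\partial X$ that equals the induced metric for $t$ near $0$, and equals a fixed metric, flat near $P$, for $t\geq1$. For $dt^2+e^{2\Lambda t}h_t$, formula \eqref{abc} gives $\mathsf a,\mathsf c=-\Lambda^2+O(\Lambda)$ and $\mathsf b=O(1)$. Attach this end by Lemma \ref{glue}.

Let $x$ be flat coordinates centered at $P$ and put $y=e^{-\Lambda t}/\Lambda$. For $t\geq1$ the metric over the chart is $(dx^2+dy^2)/(\Lambda y)^2$. The required half-space is $\{|x|^2+y^2\leq e^{-4\Lambda}/\Lambda^2\}$.
\end{proof}

\section{Hyperbolic surfaces in the boundary of a convex body}

Let $(U,h)$ be a Riemannian manifold of dimension $N-1$ and let $\mu>0$. We call a compact set $C\subset U$ \emph{$\mu$-realizable} if a neighborhood of $C$ embeds isometrically into the boundary of a convex body in such a way that $\II<\mu h$ on $C$. Rescaling the body shows that a set which is $\mu$-realizable for $c^2h$ is $c\mu$-realizable for $h$. We call $U$ \emph{$\lambda$-admissible} if each compact subset is $\mu$-realizable for all $\mu>\lambda$.

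Our aim in this section is the following result. Hyperbolic surfaces have curvature $-1$.

\begin{proposition}\label{surfaces}
Let $0<\lambda\leq1$ and $\delta>0$. There is a complete hyperbolic surface $S$, which is closed or has a compact core with funnels attached, such that $\lambda_1(S)<\delta$ and the product $S^m\times\R^{N-1-2m}$ is $\lambda$-admissible.
\end{proposition}

A \emph{block} is a product $Z=Z_1\times\dots\times Z_n$ of compact manifolds with smooth, possibly empty, boundaries, not all empty. A metric on $Z$ is called \emph{convex} if, for each $i$, the face coming from $\partial Z_i$ has $\II\geq0$ and its normal is tangent to $Z_i$.

A smooth path of metrics $h_s$, $0\leq s\leq1$, has \emph{loss at most $\eta$} if $\partial_sh_s\geq-2\eta(s)h_s$ for some smooth function $\eta(s)\geq0$ with integral at most $\eta$. Paths can be concatenated after reparametrization, and their losses add.

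\begin{lemma}\label{deform}
Let $h_s$ be a path of convex metrics on a block $Z$ of dimension $N-1$, with $K_{h_s}<\mu^2$ and loss at most $\eta$. If $(Z,h_0)$ is $\mu$-realizable, then every compact set $C$ in the interior of $(Z,h_1)$ is $\mu'$-realizable for all $\mu'>e^\eta\mu$.
\end{lemma}

\begin{proof}
By scaling we may take $\mu=1$. Multiply $h_s$ by $\exp\big(2\int_0^s(\eta(\sigma)+\eta_0)d\sigma\big)$, with $\eta_0>0$ small. This reduces the lemma to the case $\partial_sh_s>0$, in which we must prove $\mu'$-realizability for every $\mu'>1$.

We first make the faces strictly convex. Let $u=\sum u_i$, where $u_i$ is a function on $Z_i$ that has positive outward derivative and is supported so close to $\partial Z_i$ that $u=0$ near $C$. Replace $h_s$ by $e^{2\delta u}h_s$. All faces become strictly convex. For small $\delta$ the curvature bound persists. So does the realizability of $h_0$, since we can extend $u$ to the body and change its metric conformally.

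Each face now has a defining function whose Hessian is positive near that face for every $s$. An affine function of a regularized maximum of these functions gives a smooth $r$ such that $r<0$ on $C$, $r>1$ on $\partial Z$, and $\Hess_{h_s}r>0$ on $\{0\leq r\leq1\}$.

On $[1,T]\times Z$, with $T=e^{1/\varepsilon}$, consider the metric
\[
dt^2+t^2h_{\varepsilon\log t}.
\]
Put $G=\frac12h_s^{-1}\partial_sh_s>0$. Then $\cS=t^{-1}(I+\varepsilon G)$ and $\partial_t\cS+\cS^2=t^{-2}(\varepsilon G+O(\varepsilon^2))$. By \eqref{abc}, for some $c>0$ and all small $\varepsilon$,
\[
t^2\mathsf a\leq-c\varepsilon,\qquad t^2\mathsf b=O(\varepsilon),\qquad t^2\mathsf c\leq\max K_{h_s}-1\leq-c .
\]
Hence $K<0$. At $t=1$ the second fundamental form exceeds $h_0$, so Lemma \ref{column} applies. We rescale the resulting body by $1/T$. Near $C$ its boundary then has metric $h_1$ and $\II=(1+O(\varepsilon))h_1$.
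\end{proof}

The next lemma restores a flat factor along a totally geodesic hypersurface.

\begin{lemma}\label{restore}
Let $\Sigma$ be a two-sided totally geodesic hypersurface of an $(N-1)$-manifold $U$, with induced metric $h$ of nonpositive curvature. Let $Z\subset\Sigma$ be a convex block of dimension $N-2$ that is $\mu$-realizable as a subset of $U$. Then for every compact $C$ in the interior of $Z$, every $R>0$ and every $\mu'>\mu$, the set $C\times[-R,R]\subset\Sigma\times\R$ is $\mu'$-realizable.
\end{lemma}

\begin{proof}
Let $(B,g)$ be a body that realizes $Z$. In Fermi coordinates near $Z$, the metric of $\partial B$ is $dy^2+h_y$ with $h_y=h+y^2b+O(y^3)$. Fix $\Lambda>0$ with $\beta:=\Lambda h-b\geq0$ near $Z$, and put
\[
q=(1+\Lambda y^2)h-h_y=y^2\beta+O(y^3).
\]
Extend $y$ and $q$ to a collar of $\partial B$, independently of the collar coordinate. Let $\zeta\geq0$ be a fixed cutoff on $B$, equal to $1$ near $Z$ and supported in this chart. Choose a logarithmic cutoff $0\leq\chi_\delta(y)\leq1$ that equals $1$ near $0$, vanishes for $|y|\geq\delta$, and satisfies $|y\chi_\delta'|+|y^2\chi_\delta''|\leq\delta$.

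As $\delta\to0$, the metric $g+\zeta\chi_\delta q$ tends to $g$ in $C^1$. Its second derivatives differ from those of $g$ by $o(1)$, except for the term $2\zeta\chi_\delta\beta$ in $\partial_y^2g$. By $(\ast)$ it is again the metric of a convex body when $\delta$ is small. Thus, for small $\varepsilon$, the block $Z\times[-\varepsilon,\varepsilon]$ with metric $dy^2+(1+\Lambda y^2)h$ is $\mu$-realizable.

On this block consider the path
\[
(1+sL)^2dy^2+\big(1+(1-s)\Lambda y^2\big)h,\qquad (1+L)\varepsilon>R .
\]
These are warped products with convex warping functions, so $K\leq0$. They are convex metrics on the block, and the loss is at most $\Lambda\varepsilon^2$. Apply Lemma \ref{deform} with $\varepsilon$ small.
\end{proof}

\begin{lemma}\label{start}
The space $(\Hy^2)^m\times\R^{N-1-2m}$ is $0$-admissible.
\end{lemma}

\begin{proof}
A horosphere in the hyperbolic space of curvature $-\mu^2/4$ is flat and has principal curvatures $\mu/2$. Intersecting the horoball with a large ball and rounding the edge, we see that $\R^{N-1}$ is $0$-admissible. On a product of discs and intervals, give each disc the metric $dr^2+s^{-2}\sinh^2(sr)d\vartheta^2$, $0\leq s\leq1$. This is a nondecreasing path of convex metrics with $K\leq0$. Apply Lemma \ref{deform}.
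\end{proof}

We now describe the doubling operation. We consider two kinds of complete hyperbolic surfaces $S$, each with a compact convex \emph{core}:
\begin{enumerate}
\item[(a)] $S=\Hy^2$, and the core is a right-angled hexagon;
\item[(b)] the core has geodesic boundary, possibly empty, and its complement consists of funnels.
\end{enumerate}
Let $H_i$ be the closed half-planes, or funnels, cut off by the geodesics that bound the core. Let $r_i$ be the distance from $S\setminus H_i$. Fix a smooth function $\beta$ that vanishes on $(-\infty,0]$ and has $\beta''>0$ on $(0,\infty)$. Then
\[
\psi=\sum_i\beta(r_i)
\]
is smooth, proper and convex, and its Hessian is positive outside the core.

In case (a), let $H$ be the union of the half-planes belonging to three alternate sides. In case (b), let $H$ be a nonempty union of funnels. Put $\Gamma=\partial H$, and let $S'$ be the double of $S\setminus\operatorname{int}H$ along $\Gamma$. Then $S'$ is of kind (b).

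We call $\Gamma$ \emph{$L$-separated} if every geodesic segment that meets $\Gamma$ exactly at its two endpoints is longer than $L$. In this case the signed distance $x$ from $\Gamma$, positive outside $H$, is a Fermi coordinate on $\{x\leq L/2\}$. The metric there is $dx^2+\cosh^2x\,d\alpha^2$. We note that
\begin{equation}\label{mono}
\partial_x\psi\geq0\qquad\text{for }0\leq x\leq L/2 .
\end{equation}
Indeed, each $\beta(r_i)$ is convex along a geodesic leaving $\Gamma$ orthogonally, and its initial derivative is zero. This is clear if the starting point is not in the interior of $H_i$. Otherwise we are in case (a), where $\partial H_i$ is orthogonal to that component of $\Gamma$, and it follows by reflection symmetry.

\begin{proposition}\label{double}
Let $0<\lambda\leq1$ and let $\Gamma$ be $6/\lambda$-separated. Let $E$ be a product, of dimension $N-4$, of lines and of surfaces of the kinds above. If $S\times\R\times E$ is $\lambda$-admissible, then so is $S'\times\R\times E$.
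\end{proposition}

\begin{proof}
Fix $\mu>\lambda$ and a compact subset of $S'\times\R\times E$. It lies in the interior of $D'\times[-R,R]\times E_0$, where $D'$ is a sublevel set of the function $\psi$ of $S'$ and $E_0$ is a product of convex domains. Choose larger domains of the same kind, $D'\Subset D''$ and $E_0\Subset E_1\Subset E_2$. Let $D^*\subset S$ be the image of $D''$ under the folding map, and choose a sublevel set $D$ of $\psi$ in $S$ with $D^*\Subset D$.

In Steps 1 to 3 we deform the metric on the block $D\times[-\pi,\pi]$, with second coordinate $y$. The Riemannian factor $E_2$ is carried along unchanged.

\smallskip
\emph{Step 1: a flat collar.} For small $\theta>0$, choose an even convex function $w$ that is constant on $[-\theta,\theta]$ and equals $\cosh x$ for $|x|\geq2\theta$. Then $w-\cosh$ is $O(\theta)$ in $C^1$. Let $h^\theta$ be the metric on $S$, or on $S'$, obtained by using $dx^2+w^2d\alpha^2$ near $\Gamma$.

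Linear interpolation between $\cosh$ and $w$ joins the hyperbolic metric to $h^\theta$ through metrics with $K\leq0$. The loss is $O(\theta)$ in either direction. We fix $\theta$ so small that $D$, $D'$ and $D''$ remain convex along this path. We also require this loss to be small compared with $\log(\mu/\lambda)$.

\smallskip
\emph{Step 2: opening the angle.} Choose a smooth nondecreasing function $f_0$ on $[0,\infty)$ with $f_0(x)=x$ on $[0,1/\lambda]$ and $f_0''\geq-\lambda$, which is constant for $x\geq 5/(2\lambda)$. Then $f_0''\geq-\lambda^2f_0$. For $0<\kappa\ll\theta$, let $f_\kappa>0$ be smooth, constant for $x\leq\kappa/4$, convex for $x\leq\kappa$, and equal to $f_0$ for $x\geq\kappa/2$. We regard $f_\kappa$ as a smooth function on $S$. With respect to $h^\theta$,
\[
\Hess f_\kappa=f_\kappa''\,dx^2+f_\kappa'ww'\,d\alpha^2\geq-\lambda^2f_\kappa h^\theta .
\]
Put $c=\min f_\kappa$ and consider the path
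\[
h^\theta+\big((1-s)c+sf_\kappa\big)^2dy^2 .
\]
It is nondecreasing, and it has $K\leq\lambda^2$ by the warped product formula. The faces $y=\pm\pi$ are totally geodesic, and the face over $\partial D$ is convex by \eqref{mono}. The path ends at $k_\kappa=h^\theta+f_\kappa^2dy^2$.

\smallskip
\emph{Step 3: moving the double off the axis.} Consider $k_0=h^\theta+f_0^2dy^2$ on $\{x>0\}\times\R/2\pi\mathbb Z$. In the coordinates $(\xi_1,\xi_2)=(x\cos y,x\sin y)$, it equals
\[
d\xi_1^2+d\xi_2^2+w(0)^2d\alpha^2\qquad\text{for }x\leq\theta .
\]
So it extends smoothly across the axis $x=0$. The fixed set $\Sigma$ of the isometry $y\mapsto\pi-y$ consists of the axis and the two sheets $y=\pm\pi/2$. It is two-sided, totally geodesic and isometric to $(S',h^\theta)$.

Let $\chi(x)$ be a cutoff equal to $1$ for $x\leq\theta/2$ and to $0$ for $x\geq3\theta/4$. Let $\Phi$ be the diffeomorphism given by
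\[
\Phi(\xi_1,\xi_2,\alpha)=(\xi_1+\kappa\chi(x),\xi_2,\alpha)
\]
near the axis and by the identity elsewhere. The tensor $q=\Phi_*k_0-k_0$ is supported in $\{\theta/4\leq x\leq\theta\}$ and is $O(\kappa)$ in $C^2$. The surface $\Phi(\Sigma)$ is totally geodesic for $k_0+q$. It lies in the region $\{x\geq\kappa,\ |y|\leq\pi/2\}$, where $k_0=k_\kappa$.

Let $\zeta$ be a cutoff, independent of $\kappa$, that equals $1$ near $D^*\times[-\pi/2,\pi/2]$ and has compact support in the interior of $D\times[-\pi,\pi]$. We follow the path $k_\kappa+s\zeta q$. On the support of $q$ the metric $k_\kappa=k_0$ does not depend on $\kappa$. So this path has $K\leq\lambda^2+O(\kappa)$ and loss $O(\kappa)$, and it is constant near the faces. For small $\kappa$, its final metric equals $\Phi_*k_0$ near $\Phi(D'')$, which lies in the interior of the block.

\smallskip
\emph{Step 4: conclusion.} Concatenate the three paths, using the constant term $c^2dy^2$ during Step 1. The initial metric is that of a compact subset of $S\times\R\times E$, so it is $\mu_0$-realizable for every $\mu_0>\lambda$. Fix $\mu_0$ close to $\lambda$ and then take $\kappa$ small. By Lemma \ref{deform}, the totally geodesic block $\Phi(D'')\times E_1$ is realizable with a constant as close to $e^{O(\theta)}\lambda$ as we wish.

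By Lemma \ref{restore}, the same holds for the product $(D',h^\theta)\times[-R,R]\times E_0$. Finally we run the path of Step 1 backwards on this block and apply Lemma \ref{deform} once more. By the choice of $\theta$, the resulting constant is less than $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surfaces}]
Put $L=6/\lambda$. We construct $S$ from $\Hy^2$ by finitely many doublings along $L$-separated sets. The assertion on admissibility then follows from Lemma \ref{start}, by applying Proposition \ref{double} to the $m$ factors in turn.

Take a right-angled hexagon in which three alternate sides $c_1,c_2,c_3$ have length $d>L$. Let $a_i$ be the side opposite to $c_i$. The geodesics through the $a_i$ are at mutual distance $d$, so we may double along them. The core of the resulting surface $S_0$ is a pair of pants, and its three boundary geodesics have length $2d$.

Each of these geodesics is $L$-separated on its own. Indeed, a segment from the double of $c_1$ to itself must meet $a_1$, since cutting along $a_1$ leaves an annulus. Every point of $c_1$ is within $d/2$ of $a_2\cup a_3$, and hence at distance at least $d/2$ from $a_1$. So the segment has length at least $d$.

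Suppose that the core of $S_j$ consists of $2^j$ copies of this pair of pants, and that each of its $n_j$ boundary geodesics is $L$-separated on its own. If $n_j=0$, then $S_j$ is closed, $\lambda_1(S_j)=0$, and we stop. Otherwise let $\Gamma$ be a maximal family of boundary geodesics with mutual distances greater than $L$. Then $\Gamma$ is $L$-separated, and we let $S_{j+1}$ be the double along $\Gamma$.

Consider a segment in $S_{j+1}$ from a boundary geodesic of the core to itself. Either it stays in one half, or it contains a segment of the other half with both endpoints on $\Gamma$. In both cases it is longer than $L$. So the induction continues.

The funnels of $S_j$ contain disjoint collars of width one and area $2d\sinh1$. Balls in $S_j$ have area at most that of the corresponding balls in $\Hy^2$. Hence at most $n_*=n_*(d,L)$ boundary geodesics lie within distance $L$ of a given one. By maximality, $\Gamma$ has at least $n_j/n_*$ components, and therefore
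\[
\frac{n_{j+1}}{2^{j+1}}\leq\Big(1-\frac1{n_*}\Big)\frac{n_j}{2^j}.
\]
The core has area $2\pi\cdot2^j$. The test function $(1-\operatorname{dist}(\cdot,\text{core}))_+$ gives
\[
\lambda_1(S_j)\leq\frac{d\sinh1}{\pi}\cdot\frac{n_j}{2^j},
\]
which is less than $\delta$ for large $j$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first produce one convex body containing a long piece of an almost exact cone.

\begin{proposition}\label{model}
Let $0<\varepsilon<1/2$ and $a>0$. There are a convex body $X$ with $\cR<-a$ and a point $P\in\partial X$ with the following properties.
\begin{enumerate}
\item The interior of $X$ contains an isometric copy of
\[
\big([\varepsilon,1/\varepsilon]\times C,\ dt^2+w(t)^2h\big),
\]
where $(C,h)$ is a compact $(N-1)$-manifold with boundary and $|w-t|+|w'-1|\leq\varepsilon^2$.
\item There is a smooth function $\phi$, compactly supported in the interior of $C$, with $\|\phi\|_{L^2(h)}=1$ and $\|\Delta_h\phi\|_{L^2(h)}\leq\varepsilon$.
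\item $d(P,(t,z))<t+\varepsilon$ on $[\varepsilon,1/\varepsilon]\times C$, and $d(P,\cdot)<3/\varepsilon$ on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=2/\varepsilon$ and choose $\lambda\leq1$ with $(4\lambda T)^{-2}>a$. Take $S$ from Proposition \ref{surfaces} with $\lambda_1(S)<\lambda^2\varepsilon/m$. Let $h$ be $(2\lambda)^2$ times the product metric on $S^m\times\R^{N-1-2m}$. Then $h$ is $\frac12$-admissible, and the bottom of its spectrum is less than $\varepsilon/4$. Since $\Delta_h$ is essentially self-adjoint on $C_0^\infty$, there is a compactly supported $\phi$ as in (2).

Let $r$ be the sum of the functions $\psi$ on the $m$ surface factors and of the squared norm on the Euclidean factor, minus a large constant. It is proper and convex, and we may assume that $\supp\phi\subset\{r<-1\}$. Put $C=\{r\leq-1\}$ and $Z=\{r\leq2\}$. There is a convex body $B$ with $Z\subset\partial B$ and $\II<h$ on $Z$.

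Rescale $B$ by a factor $t_0<\varepsilon/4$ so small that its diameter becomes less than $\varepsilon/4$ and $\Ric<-a$ on it. On $Z$ the boundary metric is now $t_0^2h$, and $\II<t_0h$. On $[t_0,T]\times Z$ take the metric $dt^2+w^2h$, where
\[
w(t)=t_0(t/t_0)^{1+\eta}
\]
and $\eta>0$ is so small that $|w-t|+|w'-1|\leq\varepsilon^2$ on $[t_0,T]$.

Since $w',w''>0$ and $K_h\leq0$, this metric has $K<0$. On the $2m$-dimensional subspace tangent to $S^m$, its Ricci curvature is at most $-(2\lambda w)^{-2}<-a$. At $t_0$ its second fundamental form is $(1+\eta)t_0h$. Lemma \ref{column} with $\delta<\varepsilon/4$ now gives $X$ and $P$.
\end{proof}

For $u\in C_0^\infty((0,\infty))$ and small $\varepsilon$, the function $f=u(t)\phi(z)$ is smooth and compactly supported in $X$. We have $dV_g=w^{N-1}dt\,dV_h$ and
\begin{equation}\label{sep}
\begin{gathered}
|\nabla_gf|^2=|u'|^2\phi^2+w^{-2}|u|^2|\nabla_h\phi|^2,\\
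\Delta_gf=\Big(u''+(N-1)\frac{w'}{w}u'\Big)\phi+w^{-2}u\,\Delta_h\phi .
\end{gathered}
\end{equation}
Also $\|\nabla_h\phi\|_{L^2}^2\leq\varepsilon$. So, for fixed $u$, the terms containing derivatives of $\phi$ become negligible as $\varepsilon\to0$, uniformly in $a$. The integrals below therefore converge to the radial Euclidean ones.

\begin{proof}[Proof of Theorem \ref{T1}]
We construct convex bodies $Y_j$, each a closed geodesic ball of radius $R_j$ about a point $O$, on which $K<0$ and $\cR<-F(\rho)$. Let $Y_1$ be a unit ball in a hyperbolic space of sufficiently negative curvature.

Suppose that $Y_j$ is given. By the optimality of the Euclidean Hardy constant and a dilation, there is $u_j\in C_0^\infty((0,\infty))$ with
\begin{equation}\label{uj}
\int_0^\infty|u_j'|^2t^{N-1}dt<\Big(\frac{(N-2)^2}{4}+\frac1j\Big)\int_0^\infty\frac{|u_j|^2}{(t+R_j+5)^2}\,t^{N-1}dt .
\end{equation}
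By \eqref{sep}, we can choose $\varepsilon_j<1/(j+1)$ so small that, in any body given by Proposition \ref{model} for $\varepsilon_j$, the function $f=u_j\phi$ satisfies
\begin{equation}\label{fj}
\int|\nabla_gf|^2dV_g<\Big(\frac{(N-2)^2}{4}+\frac1j\Big)\int\frac{|f|^2}{(t+R_j+5)^2}\,dV_g .
\end{equation}
Put $R_{j+1}=R_j+6+3/\varepsilon_j$. Let $X_j$, $P_j$ and $\phi_j$ be given by Proposition \ref{model} with $\varepsilon=\varepsilon_j$ and $a=F(R_{j+1})$.

Apply Lemma \ref{end} to $Y_j$, with any boundary point, and to $(X_j,P_j)$. Use the same $\Lambda$ for both, with $\Lambda^2/2>F(R_{j+1})$. Take $\delta<1/2$ so small that properties (1)--(3) of $X_j$ persist, and that the bound $\cR<-F(\rho)$ persists in the layer around $\partial Y_j$. The latter is possible because $F$ is continuous and $\rho=R_j+t$ in that layer.

Remove the two open half-spaces. Glue the remaining convex sets along their boundary hyperplanes, matching the two marked points at height $2$. The result is a smooth Cartan-Hadamard manifold with $K<0$. In it $d(O,P_j)\leq R_j+4$, and $X_j$ lies in $B_{R_{j+1}-1}(O)\setminus B_{R_j}(O)$. Let $Y_{j+1}$ be its closed ball of radius $R_{j+1}$ about $O$. Outside $B_{R_j+\delta}(O)$ we have $\cR<-F(R_{j+1})$. So $\cR<-F(\rho)$ on $Y_{j+1}$.

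This step does not change the metric on $B_{R_j-1/2}(O)$. The union of these balls is therefore a Cartan-Hadamard manifold $\M$ with $K<0$. It satisfies (1) and contains every $X_j$.

On the cone in $X_j$ we have $\rho\leq t+R_j+5$, and this cone lies outside $B_{R_j}(O)$. So \eqref{fj} proves (3).

To prove (2), let $\xi\geq0$ and $\delta>0$. A radial Weyl sequence in $\R^N$ gives a nonzero $u\in C_0^\infty((0,\infty))$ with
\[
\Big\|u''+\frac{N-1}{t}u'+\xi u\Big\|<\delta\|u\|\qquad\text{in }L^2(t^{N-1}dt).
\]
By \eqref{sep}, $f=u\phi_j$ satisfies $\|\Delta_gf+\xi f\|<\delta\|f\|$ in $L^2(\M)$ for large $j$. Hence $\xi$ belongs to the spectrum.

It remains to prove (4). The $t$-lines of the cone in $X_j$ are geodesics of $\M$, so they minimize distance. Together with Proposition \ref{model}(3), this gives
\[
t-3\varepsilon_j\leq d(P_j,(t,z))\leq t+\varepsilon_j .
\]
Fix $u\in C_0^\infty((0,R))$. We apply \eqref{VW} with pole $P_j$ to $f=u\phi_j$ and let $j\to\infty$. By \eqref{sep},
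\[
\int_0^RV|u'|^2t^{N-1}dt\geq\int_0^RW|u|^2t^{N-1}dt .
\]
Since $u$ is arbitrary, equation \eqref{bessel} is disconjugate on $(0,R)$. It therefore has a positive solution on this open interval \cite[Chapter XI, Section 6]{Ha}.
\end{proof}

\end{document}
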